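# Chaos in field-oriented induction motor drives at every nonzero detuning

Claude

*Autonomous unpublished manuscript*

***Abstract*— Chaos in induction motor drives under indirect field oriented control (IFOC) has been reported from simulations with a strongly detuned controller. This paper proves that chaos exists and that any detuning is enough. Let k be the ratio of the estimated to the true inverse rotor time constant. For every k ≠ 1, every motor, every positive proportional gain and every sufficiently large integral gain, there is an interval of loads for which the drive has positive topological entropy. This happens although the operating point is unique and locally exponentially stable. The entropy and the number of coexisting chaotic sets grow without bound with the integral gain. As k → 1, the least integral gain that permits chaos has exact order (k−1)⁻². For k > 4.53…, an explicit triple-zero bifurcation also produces Shilnikov homoclinic orbits and horseshoes.**

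## I. INTRODUCTION

IFOC with a proportional integral (PI) speed loop is a standard way to control an induction motor. It needs the rotor time constant, which changes with temperature, so a working drive is always somewhat detuned.

De Wit, Ortega and Mareels [2] showed that global stability survives a small detuning at fixed gains, and that the equilibrium is unique at every load when k ≤ 3. Local and global stability margins were refined in [3], [4]. Hopf bifurcations were analyzed in [5], and Bogdanov–Takens and zero-Hopf bifurcations in [6]. Chakrabarty and Kar [1] computed bifurcation diagrams, observed chaos at k = 3.15 among other values, and suppressed it by delayed feedback. Further numerical studies appear in [7]–[9]. We know of no proof of chaos in this drive, and of no result on how much detuning chaos requires.

This paper answers both questions. The mechanism is a resonance between the slip frequency and a multiple of the natural frequency of the speed loop. Averaging at this resonance brings in Bessel functions, as it does for a charged particle in a wave [10]. Near a large extremum of the Bessel function, the averaged drive reduces to the Michelson equation, whose chaos is known from a computer-assisted theorem of Wilczak [11]. Obtaining that equation by rescaling a triple-zero equilibrium is an idea from [12], [13]. The reduction of the drive and its error estimates are the new steps.

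Section II gives the model. Section III proves chaos for every k ≠ 1. Section IV treats the triple-zero bifurcation. Section V shows that the order of the gain threshold is sharp, and Section VI concludes.

## II. MATHEMATICAL MODEL OF THE SYSTEM

We use the current-fed model (10) of [1], restoring a minus sign missing from its last line:

$$
\begin{aligned}
\dot x_1&=-c_1x_1+c_2x_4-\tfrac{kc_1}{u}x_2x_4, &
\dot x_2&=-c_1x_2+c_2u+\tfrac{kc_1}{u}x_1x_4,\\
\dot x_3&=-c_3x_3-c_4\big[c_5(x_2x_4-ux_1)-T_l-\tfrac{c_3}{c_4}\omega^*\big], &
\dot x_4&=k_ix_3+k_p\dot x_3 .
\end{aligned}\tag{1}
$$

Here $x_1,x_2$ are the rotor fluxes, $x_3$ is the speed error and $x_4$ is the quadrature current. The constant $u$ is the flux-producing current, $T_l$ the load and $\omega^*$ the reference speed. All motor constants are positive, except that the friction $c_3$ may vanish.

Put $\kappa=k-1$ and $K=c_2c_4c_5u/(c_1k)$. For $k\neq1$, introduce $\tau=c_1t$, $z=a+ib$, $e$ and $v$ by

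$$
x_2-ix_1=\frac{c_2u}{c_1k}(1+\kappa z),\qquad x_3=\frac{Ku}{c_1k}\,e,\qquad x_4=\frac uk\,v .
$$

With a prime for $d/d\tau$, system (1) becomes

$$
z'=1-z+ivz,\qquad e'=-ce-(T-L),\qquad v'=qe+pe',\qquad T=v+\kappa(av+kb),\tag{2}
$$

where

$$
c=\frac{c_3}{c_1},\qquad p=\frac{Kk_p}{c_1},\qquad q=\frac{Kk_i}{c_1^2},\qquad L=\frac{c_1k^2}{c_2c_5u^2}\Big(T_l+\frac{c_3}{c_4}\omega^*\Big).
$$

Thus $p$, $q$ and $L$ represent the two gains and the load. We assume $p\ge0$, $q>0$ and $\gamma:=c+p>0$.

The equilibria satisfy $e=0$, $z=1/(1-iv)$ and

$$
L=T_s(v):=v+(k^2-1)\frac{v}{1+v^2}.\tag{3}
$$

Write $V=v^2$ and $S=1+V$. Linearizing the flux equation gives

$$
\frac{\delta T}{\delta v}=\frac{N_2s^2+N_1s+N_0}{S\,(s^2+2s+S)},
$$

$$
N_2=k+V,\qquad N_1=k(k+1)+(3-k)V,\qquad N_0=k^2+(3-k^2)V+V^2 .
$$

In particular $T_s'=N_0/S^2$. The speed loop gives $s(s+c)\delta v+(ps+q)\delta T=0$. Hence the characteristic polynomial is $s^4+A_3s^3+A_2s^2+A_1s+A_0$, with

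$$
A_3=2+c+\frac{pN_2}{S},\quad A_2=S+2c+\frac{pN_1+qN_2}{S},\quad A_1=cS+\frac{pN_0+qN_1}{S},\quad A_0=\frac{qN_0}{S}.\tag{4}
$$

## III. DYNAMICS OF THE SYSTEM

We call the drive *chaotic* if it has a compact invariant set of positive topological entropy. Define

$$
\Omega=\sqrt{q-\gamma^2/4},\qquad \lambda=\kappa\Omega,\qquad \Delta=L-n\Omega ,
$$

where the integer $n$ is the order of the resonance.

**Theorem 1.** *Fix $c$, $p$, a bound $\bar k>1$, and an integer $n\ge2$ with $\gamma(n^2-1)\ge\bar k$. There are positive constants $\lambda_0$, $C$ and $d_1<d_2$, depending only on these data, with the following property. Suppose that $0<k\le\bar k$, $k\ne1$, and*

$$
|\lambda|\ge\lambda_0,\qquad d_1|\lambda|^{2/11}\le\Delta\operatorname{sgn}\kappa\le d_2|\lambda|^{2/11}.\tag{5}
$$

*Then:*

*(a) system (2) has exactly one equilibrium, and it is locally exponentially stable;*

*(b) system (2) has at least $C|\lambda|^{1/11}$ pairwise disjoint compact invariant sets, each of topological entropy at least $C|\lambda|^{2/11}$.*

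For any motor, any $k_p$ with $\gamma>0$ and any $k\ne1$, condition (5) holds for every large $k_i$ on an interval of loads. All error estimates in this section are uniform for $0<k\le\bar k$.

### A. The operating point

As $\lambda_0\to\infty$, condition (5) forces $q\to\infty$ and $L/\sqrt q\to n$. Every root of (3) satisfies $v=L+O(1)$, and $T_s'>0$ for large $v$. So the equilibrium is unique. By (4),

$$
A_3\to\gamma+2,\qquad A_2/q\to n^2+1,\qquad A_1/q=\gamma n^2+3-k+o(1),\qquad A_0/q^2\to n^2 .
$$

All four coefficients are positive, and

$$
q^{-2}(A_3A_2A_1-A_1^2-A_3^2A_0)=\big[\gamma(n^2-1)-\kappa\big]\big[2(n^2-1)+\kappa\big]+o(1).
$$

Both brackets are at least 1. The Routh–Hurwitz criterion proves (a).

### B. A chaotic limit system

We use two published results.

- **Wilczak [11].** For some $\beta>0$, the Michelson equation
$$
x'''+x'+x^2/2=\beta^2\tag{6}
$$
has an orbit homoclinic to an equilibrium $x=\pm\sqrt2\beta$.
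- **Shilnikov [14], [15].** Suppose that a smooth three-dimensional flow has an orbit homoclinic to an equilibrium. Suppose that the eigenvalues there are a real number $\ell$ and a nonreal pair whose real part is opposite in sign to $\ell$ and smaller in modulus. Then the flow has a hyperbolic horseshoe.

The eigenvalues in (6) solve $s^3+s\pm\sqrt2\beta=0$, so the nonreal pair has real part $-\ell/2$. Hence, for this $\beta$, equation (6) has a hyperbolic periodic orbit with a transverse homoclinic orbit. This property persists under $C^1$-small perturbations.

For $P=(\xi,\alpha,\eta)$ and time $\sigma$, let $F_{\nu,\mu}$ be the vector field

$$
\xi_\sigma=\mu+\eta-\tfrac12\xi^2,\qquad \alpha_\sigma=-\eta-\tfrac12\xi^2+\xi\alpha,\qquad \eta_\sigma=\nu^2\alpha-1 .\tag{7}
$$

**Lemma 1.** *For some $\nu_0>0$ and $\mu_0$, the field $F_{\nu_0,\mu_0}$ has a hyperbolic periodic orbit with a transverse homoclinic orbit.*

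*Proof.* Put $m=\nu^2>0$. The map $P\mapsto(\xi,\xi_\sigma,\xi_{\sigma\sigma})$ is a diffeomorphism. Eliminating $\eta$ and $\alpha$ gives

$$
\xi_{\sigma\sigma\sigma}=m\mu+\xi-m\xi^2+(\xi^2-m)\xi_\sigma-\xi_\sigma^2 .
$$

For small $\varepsilon>0$, choose $m$ and $\mu$ by

$$
m-\frac1{4m^2}=\varepsilon^2,\qquad 2m^2\mu+\frac12=\varepsilon^6\beta^2 .
$$

Substitute $\xi=(1+\varepsilon^3x)/(2m)$ and use the time $\varepsilon\sigma$. The result is (6) with an error $O(\varepsilon)$ in $C^1$ on bounded sets. Fix $\varepsilon$ small. ∎

The drive has a fourth variable, a fast phase. The next lemma uses the standard path-stretching argument for topological horseshoes (compare [16]) and assumes nothing about how that phase moves.

**Lemma 2.** *There are a closed ball $\mathcal B\subset\mathbb R^3$ and numbers $\delta_0,H_0>0$ with the following property. Let a smooth vector field near $\mathcal B\times S^1$ have an $\mathbb R^3$-component within $\delta_0$ of $F_{\nu_0,\mu_0}(P)$ on that set. Then its flow has a compact invariant set in $\mathcal B\times S^1$ with entropy at least $H_0$.*

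*Proof.* The Smale–Birkhoff theorem [15] gives a cross-section $\Sigma$, a square $Q=[-1,1]^2$ in coordinates on $\Sigma$, and two disjoint closed vertical strips $R_0,R_1\subset Q$. An iterate $\Pi$ of the return map sends each $R_j$ into $\mathbb R\times(-1,1)$. It sends the two vertical sides of $R_j$ to opposite sides of $Q$, strictly outside it. Choose $\mathcal B$ to contain all the orbit segments involved in its interior, and choose $\sigma_1$ larger than their durations.

Let $\delta_0$ be small. By Gronwall's inequality, perturbed orbits from $R_j\times S^1$ follow these segments closely. Each crosses $\Sigma\times S^1$ exactly once in a short time window around the unperturbed return, because the normal velocity keeps its sign. This defines a continuous map $\tilde\Pi$ whose $\Sigma$-component is uniformly close to $\Pi$.

Every path in $Q\times S^1$ joining the left and right faces therefore contains, for each $j$, a subpath in $R_j\times S^1$ whose image is again such a path. Taking nested subpaths realizes every infinite sequence of the symbols 0 and 1.

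Let $\Lambda^+$ be the compact set of points whose forward iterates stay in $(R_0\cup R_1)\times S^1$, and put $\Lambda=\bigcap_{j\ge0}\tilde\Pi^j(\Lambda^+)$. By compactness, $\tilde\Pi(\Lambda)=\Lambda$ and $\Lambda$ still realizes every sequence. The orbit segments from $\Lambda$ to their returns form a compact invariant set.

If two of its orbits start in $\Lambda$ and stay within a small fixed distance in $P$, uniform transversality makes their successive returns close in time and position. They then have the same symbols. So there are $2^N$ separated orbits over time $N\sigma_1$, and we may take $H_0=(\log2)/\sigma_1$. ∎

### C. Resonance variables

Since $av=b'+b$, we have $T=v+\kappa(b'+(k+1)b)$. Put

$$
U=v-L-pe,\qquad \Phi=e+\kappa b+\frac cqU,\qquad \Psi=\frac{(1-pc/q)U+(p-\gamma/2)\Phi}{\Omega}.
$$

For $q>pc$, the variables $(z,\Phi,\Psi)$ are coordinates. Equations (2) give

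$$
U'=q\Phi-cU-q\kappa b,\qquad \Phi'=L-v-\kappa(k+1)b=-\Omega\Psi-\tfrac\gamma2\Phi+\kappa(p-k-1)b .\tag{8}
$$

For $y=\Phi+i\Psi$, it follows that

$$
y'=(i\Omega-\gamma/2)y-i\lambda b+O(|b|).\tag{9}
$$

Write $y=\rho e^{i\chi}$ and define

$$
G(\rho,\chi)=i^{-n}e^{i(\rho\cos\chi-n\chi)},\qquad W=zG .
$$

Then $z=W\bar G$. From (2), (8) and (9),

$$
\chi'=\Omega-\frac{\lambda b\cos\chi}{\rho}+O(|b|/\rho),\qquad
W'=G-W+i\big(L-n\chi'-\kappa(k+1)b\big)W .\tag{10}
$$

The amplitude $\rho$ oscillates too strongly for the estimates below. We replace it by $r$, where

$$
r^2=\rho^2-2\kappa a .
$$

Consider the region where $\rho$ is large and $\rho|z|\le1$. There $\partial r/\partial\rho=(\rho-\kappa b\cos\chi)/r>0$ at fixed $(W,\chi)$, so $(r,W,\chi)$ are coordinates. Equations (8) and (9) give

$$
\rho\rho'=-\tfrac\gamma2\rho^2-\lambda b\Psi+O(\rho|b|),\qquad v=L+\Omega\Psi+O(\rho).
$$

Since $a'=1-a-vb$, the large term $\lambda b\Psi$ cancels in $rr'=\rho\rho'-\kappa a'$. Hence

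$$
r'=-\frac{\gamma r}2+\frac{\kappa Lb}{r}+O(1/r).\tag{11}
$$

### D. Reduction to the limit system

Let $\rho_0$ be a large critical point of the Bessel function $J_n$, and put $B=J_n(\rho_0)$. The standard asymptotics [17] show that consecutive critical points are $\pi+o(1)$ apart, and that

$$
B^2=\frac{2}{\pi\rho_0}\big(1+O(1/\rho_0)\big).\tag{12}
$$

Define $h$, $\nu$ and $\mu$ by

$$
\frac{\gamma\rho_0}2=h^{-3},\qquad \Delta=\nu h^{-2},\qquad \frac{n\lambda B^2}{\rho_0}=\nu h^{-5}(1+\mu h^2).\tag{13}
$$

Introduce $P=(\xi,\alpha,\eta)$ and $\sigma$ by

$$
r=\rho_0+h\xi,\qquad Z:=\frac WB=h^4\alpha+i\,\frac{h^2}{\nu}(1+h^2\eta),\qquad \sigma=\tau/h^2 .
$$

**Lemma 3.** *Let $\mu$, $\nu$ and $1/\nu$ be bounded, and let $P$ range over a fixed ball. As $h\to0$, there is a smooth change of coordinates $\hat P=P+O(h^{9/2})$, periodic in $\chi$, after which the drive satisfies*

$$
\hat P_\sigma=F_{\nu,\mu}(\hat P)+O(h)
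$$

*uniformly in $\chi$.*

*Proof.* Work on a slightly larger ball. By (12) and (13), the orders of magnitude are

$$
r\asymp h^{-3},\quad |B|\asymp h^{3/2},\quad |\lambda|\asymp h^{-11},\quad |Z|\asymp h^2,\quad |z|\asymp h^{7/2}.
$$

Thus (11) applies. Also

$$
\rho-r=O(h^{13/2}),\qquad \kappa L=n\lambda(1+O(h^9)),\qquad \Omega^{-1}=O(h^{11}).
$$

Put $\hat b=B\operatorname{Im}\big(Z\,\overline{G(r,\chi)}\big)$. Since $|\partial_\rho G|\le1$, we have $b-\hat b=O(h^{10})$. Equations (10) and (11) become

$$
\begin{aligned}
\xi_\sigma&=h\Big[-\frac{\gamma r}2+\frac{\kappa L\hat b}{r}\Big]+O(h^2),\\
\alpha_\sigma+\frac i\nu\eta_\sigma&=h^{-2}\Big[\frac{G(r,\chi)}B-Z+i\Big(\Delta+\frac{n\lambda\hat b\cos\chi}{r}\Big)Z\Big]+O(h^2),\\
\chi_\sigma&=h^2\Omega\,\big(1+O(h^{13/2})\big).
\end{aligned}\tag{14}
$$

Write the first two lines as $P_\sigma=F(P,\chi)+O(h^2)$. The largest term of $F$ is the last one in the second bracket, so $F=O(h^{-9/2})$. Differentiation in $\xi$ multiplies the bound on each term by $O(h)$. Differentiation in $\alpha$ or $\eta$ multiplies it by $O(h^2)$. Therefore $D_PF=O(h^{-7/2})$.

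Let $\bar F$ be the mean of $F$ over $\chi$, and define

$$
\Gamma(P,\chi)=\frac1{h^2\Omega}\int_0^\chi(F-\bar F)\,d\chi,\qquad \hat P=P-\Gamma .
$$

Then $\Gamma=O(h^{9/2})$ and $D_P\Gamma=O(h^{11/2})$, so this is a change of coordinates. Moreover,

$$
\hat P_\sigma=F+O(h^2)-D_P\Gamma\,P_\sigma-(F-\bar F)\big(1+O(h^{13/2})\big)=\bar F(P)+O(h).
$$

It remains to compute $\bar F$. The means of $G$ and $G\cos\chi$ are $J_n(r)$ and $-iJ_n'(r)$. Write $Z=X+iY$. The means of $\hat b$ and $\hat b\cos\chi$ are then $BJ_n(r)Y$ and $BJ_n'(r)X$.

Bessel's equation gives $J_n''(\rho_0)=-(1-n^2/\rho_0^2)B$, and $J_n'''=O(|B|)$ near $\rho_0$. Thus

$$
J_n(r)/B=1-\tfrac12h^2\xi^2+O(h^3),\qquad J_n'(r)/B=-h\xi+O(h^2).
$$

By (13), the mean of $n\lambda\hat b\cos\chi/r$ is $-\nu\xi\alpha+O(h)$. The three components of $\bar F$ are consequently

$$
\begin{aligned}
&h^{-2}\big[-1+(1+\mu h^2)(1-\tfrac12h^2\xi^2)(1+h^2\eta)\big]+O(h),\\
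&h^{-2}\big[1-\tfrac12h^2\xi^2-(1+h^2\eta)+h^2\xi\alpha\big]+O(h),\\
&\nu h^{-2}\big[-h^2/\nu+\nu h^2\alpha\big]+O(h).
\end{aligned}
$$

These equal the right sides of (7) up to $O(h)$. ∎

### E. Proof of Theorem 1(b)

The field (7) depends on $\nu$ only through $\nu^2$. By Lemmas 2 and 3, there is $\delta\in(0,\nu_0)$ with the following property. Every sufficiently large critical point $\rho_0$ for which

$$
\big||\nu|-\nu_0\big|\le\delta,\qquad |\mu-\mu_0|\le\delta\tag{15}
$$

yields a compact invariant set in the region $r=\rho_0+O(h)$. Its entropy in the time $\tau$ is at least $H_0h^{-2}$. We now count these critical points.

Under (5), $\lambda$ and $\Delta$ have the same sign. Define

$$
\rho_*=\Big(\frac{4n\lambda}{\pi\gamma\Delta}\Big)^{1/3},\qquad h_*=\Big(\frac{\gamma\rho_*}2\Big)^{-1/3},\qquad \nu_*=\Delta h_*^2 .
$$

Then $|\nu_*|^9=4\pi^2|\Delta|^{11}/(\gamma^4n^2\lambda^2)$. Choose

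$$
d_{1},d_{2}=(\nu_0\mp\delta/2)^{9/11}\Big(\frac{\gamma^2n}{2\pi}\Big)^{2/11}.
$$

With this choice, (5) gives $\big||\nu_*|-\nu_0\big|\le\delta/2$ and $h_*\asymp|\lambda|^{-1/11}$.

Let $\rho_0$ be a critical point with $\rho_0-\rho_*=O(1/h_*)$. Then $h=h_*(1+O(h_*^2))$ and $\nu=\nu_*+O(h_*^2)$. By (12) and (13),

$$
1+\mu h^2=(\rho_*/\rho_0)^3\big(1+O(h^3)\big),
$$

so that

$$
\mu=\tfrac32\gamma h_*(\rho_*-\rho_0)+O(h_*).
$$

For large $\lambda_0$, condition (15) therefore holds at every critical point in an interval of length $2\delta/(3\gamma h_*)$. There are at least $C|\lambda|^{1/11}$ such points. Their invariant sets are disjoint, because the points are about $\pi$ apart and each set has width $O(h)$ in $r$. Each has entropy at least $H_0h^{-2}\ge C|\lambda|^{2/11}$. ∎

## IV. BIFURCATION BEHAVIOR OF THE SYSTEM

The constants in Theorem 1 are not explicit. For larger $k$, chaos can be located near explicit gains and loads. Let $k_*=4.53\ldots$ be the positive root of $k^3-3k^2-5k-9$.

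**Theorem 2.** *Let $c>0$. Some equilibrium of (2) has a triple zero eigenvalue, for some $(p,q,L)$, if and only if $k>k_*$. This occurs at*

$$
V=\frac{k^2-3+\sqrt{(k^2-1)(k^2-9)}}2,\quad q=\frac{cS^2}{|N_1|},\quad p=\frac{S^2+2cS+qN_2}{|N_1|},\quad L=\pm T_s(\sqrt V).\tag{16}
$$

*Every neighborhood of this point in $(p,q,L)$ contains an open set on which the drive has a hyperbolic horseshoe. It also contains parameters with a Shilnikov homoclinic orbit.*

For the motor of [1], $c=0.59/13.67$. At $k=5$, formula (16) gives $V=11+4\sqrt6$ and $(p,q,L)\approx(45.1,\ 1.77,\ 9.58)$.

### A. Location of the triple zero

By (4), $A_0=A_1=0$ requires $N_0=0$ and $N_1<0$. The latter means that $k>3$ and $V>V_*:=k(k+1)/(k-3)$. The roots of $N_0$ have product $k^2$, and $V_*>k$. So only the larger root can qualify, and it does so exactly when $N_0(V_*)<0$. Expansion gives

$$
(k-3)^2N_0(V_*)=-k(k-1)(k^3-3k^2-5k-9),
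$$

which is negative exactly for $k>k_*$. Solving $A_1=A_2=0$ gives (16). The fourth eigenvalue is $-A$, where $A=A_3>c$.

### B. The gains and the load as bifurcation parameters

Let $v_0$ and $L_0$ be the values at the singular point. The kernel of the linearization is one-dimensional, and its nonzero vectors have $\delta v\ne0$. So the zero eigenvalue has a single Jordan block, and $x=v-v_0$, $x'$, $x''$ are coordinates on the attracting center manifold. This manifold can be taken of any finite smoothness [15]. The flow on it is

$$
x'''=f(x,x',x'';L,p,q).
$$

We check three nondegeneracy conditions.

*(i) $f_{xx}\neq0$.* Append the equation $L'=0$ to (2). The kernel stays one-dimensional, since $\delta L=T_s'(v_0)\delta v=0$ on it. Hence $f_L\ne0$. By (3), $f(x,0,0)$ is therefore a nonvanishing multiple of $L-T_s(v_0+x)$. Since $V$ is a simple root of $N_0$, we have $T_s''(v_0)\neq0$, which proves (i).

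*(ii) The values of $(f,f_{x'},f_{x''})$ at the origin are local coordinates in parameter space.* At nearby equilibria, the characteristic polynomial has the factor $s^3-f_{x''}s^2-f_{x'}s-f_x$. Differentiating the factorization at the singular point gives

$$
dA_0=-A\,df_x,\qquad dA_1=-df_x-A\,df_{x'},\qquad dA_2=-df_{x'}-A\,df_{x''}.\tag{17}
$$

At $L=L_0$, both $f$ and $f_x$ vanish at the origin for all $(p,q)$. By (4), $\det\partial(A_1,A_2)/\partial(p,q)=-N_1^2/S^2\ne0$. Together with (17) and $f_L\ne0$, this proves (ii).

*(iii) $f_{xx'}\ne0$.* Differentiate along the curve of equilibria at fixed $(p,q)$. Put $D=dN_0/dV=\sqrt{(k^2-1)(k^2-9)}$. Then

$$
\frac{dA_0}{dV}=\frac{qD}S,\qquad \frac{dA_1}{dV}=2c+\frac{pD-q(k-3)}S .
$$

Since $|N_1|<(k-3)N_2$, formula (16) gives $p>q/c+q/(k-3)$. Also $D>(k-3)^2$. Hence $dA_1/dV>c^{-1}dA_0/dV>0$, and so $A\,dA_1/dV>dA_0/dV$. Now (17) proves (iii).

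By (ii), we may choose parameters for which

$$
(f,f_{x'},f_{x''})=(-\varepsilon^6\beta^2/f_{xx},\,-\varepsilon^2,\,0)
$$

at the origin, with $f_{xx}$ evaluated at the singular point. Put $x=-\varepsilon^3\tilde x/f_{xx}$ and use the time $\varepsilon\tau$. The equation becomes (6) up to $O(\varepsilon)$ in $C^1$. Its horseshoe persists for small $\varepsilon$ and under small parameter changes. It is hyperbolic in four dimensions because the remaining direction contracts.

Finally, (i)–(iii) show that the family is a generic unfolding of the nilpotent singularity of codimension three in $\mathbb R^3$. Every such unfolding contains Shilnikov homoclinic orbits [12], [13, Theorem A]. This proves Theorem 2. ∎

## V. CONTROL OF CHAOS

Delayed feedback was used in [1] to replace chaos by a periodic motion. Near $k=1$, the PI gains alone can remove all sustained oscillation. The following small-gain bound is in the spirit of the margins in [2], [4]. Its role here is to show that the gain requirement of Theorem 1 has the right order.

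**Proposition 3.** *If*

$$
|k-1|\,\big(1+\max\{1,k\}\big)\Big(1+\frac{\sqrt q}\gamma\Big)<1,\tag{18}
$$

*then, for every load, all solutions of (1) converge to one equilibrium. In particular the drive is not chaotic.*

*Proof.* Use the flux variable $\zeta=\kappa z$, which is defined directly from $(x_1,x_2)$ even when $k=1$. It satisfies $\zeta'=\kappa-\zeta+iv\zeta$. So $\zeta$ is bounded, and solutions exist for all positive time. For any $\epsilon>0$, we have $|\zeta|\le|\kappa|+\epsilon$ after some time $\tau_0$.

Choose an equilibrium $(\zeta_*,0,v_*)$ and mark deviations from it by tildes. Then

$$
\tilde\zeta'=(-1+iv)\tilde\zeta+i\zeta_*\tilde v,\qquad |\zeta_*|=\frac{|\kappa|}{\sqrt{1+v_*^2}},
$$

$$
T-L=\tilde v+E,\qquad E=\tilde v\operatorname{Re}\zeta+v_*\operatorname{Re}\tilde\zeta+k\operatorname{Im}\tilde\zeta .
$$

Take $L^2$ norms on $[\tau_0,\tau_1]$, with constants independent of $\tau_1$. The flux equation gives $\|\tilde\zeta\|\le|\zeta_*|\|\tilde v\|+\text{const}$. Hence

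$$
\|E\|\le\big(|\kappa|(1+\max\{1,k\})+\epsilon\big)\|\tilde v\|+\text{const}.
$$

The pair $(e,\tilde v)$ obeys a stable linear system with input $E$. The transfer function from $E$ to $\tilde v$ is $-(ps+q)/(s^2+\gamma s+q)$. For $\omega\ge0$,

$$
|q+ip\omega|\le|q-\sqrt q\,\omega+ip\omega|+\sqrt q\,\omega\le\Big(1+\frac{\sqrt q}\gamma\Big)|q-\omega^2+i\gamma\omega| .
$$

Thus $\|\tilde v\|\le(1+\sqrt q/\gamma)\|E\|+\text{const}$. For small $\epsilon$, condition (18) makes $\tilde v$ and $E$ square integrable. It follows that $e$, $\tilde v$ and $\tilde\zeta$ tend to zero.

The only invariant probability measure is then the point mass at the equilibrium. By the variational principle, every compact invariant set has zero entropy. ∎

For $1/2<k<\sqrt2$ and any integral gain, (18) can be met by raising $k_p$.

**Corollary 4.** *Fix $c$ and $p$. The drive is chaotic for some integral gain and load if and only if $k\ne1$. Let $q_c(k)$ be the infimum of the gains $q$ for which some load makes it chaotic. Then*

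$$
\frac{\gamma^2}4\le\liminf_{k\to1}\,(k-1)^2q_c(k)\le\limsup_{k\to1}\,(k-1)^2q_c(k)<\infty .
$$

*Proof.* Condition (18) always holds at $k=1$, and its failure near $k=1$ gives the lower bound. Theorem 1 gives chaos for each $k\neq1$. With $\bar k=2$, it also gives $q_c(k)\le\lambda_0^2/\kappa^2+\gamma^2/4$ for $k\le2$. ∎

## VI. CONCLUSION

Exact tuning is the only value of $k$ that excludes chaos for all integral gains and loads. At every other value, arbitrarily many chaotic sets can coexist with a unique, exponentially stable operating point. Eigenvalue tests at that point therefore cannot rule chaos out. Near exact tuning, the integral gain needed for chaos has order $(k-1)^{-2}$, and (18) is a design rule that avoids chaos at every load.

These results concern the ideal current-fed model without current limits, and the gains and loads in Theorem 1 are large. The chaotic sets are not shown to be attracting, and the particular parameter values simulated in [1] are not covered.

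## REFERENCES

[1] K. Chakrabarty and U. Kar, "Bifurcation and control of chaos in induction motor drives," arXiv:1410.6574, 2014.

[2] P. A. S. de Wit, R. Ortega and I. Mareels, "Indirect field-oriented control of induction motors is robustly globally stable," *Automatica* 32, 1996.

[3] A. S. Bazanella and R. Reginatto, "Robustness margins for indirect field-oriented control of induction motors," *IEEE Trans. Automat. Control* 45, 2000.

[4] R. Reginatto and A. S. Bazanella, "Robustness of global asymptotic stability in indirect field-oriented control of induction motors," *IEEE Trans. Automat. Control* 48, 2003.

[5] F. Gordillo, F. Salas, R. Ortega and J. Aracil, "Hopf bifurcation in indirect field-oriented control of induction motors," *Automatica* 38, 2002.

[6] F. Salas, F. Gordillo, J. Aracil and R. Reginatto, "Codimension-two bifurcations in indirect field oriented control of induction motor drives," *Int. J. Bifurcation Chaos* 18, 2008.

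[7] B. Zhang, Y. Lu and Z. Mao, "Bifurcations and chaos in indirect field-oriented control of induction motors," *J. Control Theory Appl.* 2, 2004.

[8] "Coexisting attractors and bursting oscillations in IFOC of 3-phase induction motor," *Eur. Phys. J. Special Topics*, 2020, doi:10.1140/epjst/e2020-900256-6.

[9] "Bifurcation and chaos in indirect field-oriented controlled induction motor drive system," *Eur. Phys. J. Plus*, 2021, doi:10.1140/epjp/s13360-021-01389-w.

[10] C. F. F. Karney, "Stochastic ion heating by a lower hybrid wave," *Phys. Fluids* 21, 1978.

[11] D. Wilczak, "The existence of Shilnikov homoclinic orbits in the Michelson system: a computer assisted proof," *Found. Comput. Math.* 6, 2006.

[12] S. Ibáñez and J. A. Rodríguez, "Shil'nikov configurations in any generic unfolding of the codimension-three nilpotent singularity on R³," *J. Differential Equations* 208, 2005.

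[13] P. G. Barrientos, S. Ibáñez and J. A. Rodríguez, "Heteroclinic cycles arising in generic unfoldings of nilpotent singularities," *J. Dynam. Differential Equations* 23, 2011; arXiv:1507.06249.

[14] L. P. Shilnikov, "A case of the existence of a denumerable set of periodic motions," *Soviet Math. Dokl.* 6, 1965.

[15] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.

[16] J. Kennedy and J. A. Yorke, "Topological horseshoes," *Trans. Amer. Math. Soc.* 353, 2001.

[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
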